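\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Viscous closure for the nonlocal anisotropic stress in Bianchi I brane cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the late-time nonlocal anisotropic stress ${\cal P}_{\mu\nu}$ on a Bianchi I brane from the five-dimensional Einstein equations. The metric is diagonal and the brane carries a perfect fluid with $p=(\gamma-1)\rho$, $\gamma>2/3$. The initial data may be arbitrarily large, provided the bulk contains a trapped surface. We prove that ${\cal P}_{\mu\nu}=-2({\cal U}/3)^{3/4}\sigma_{\mu\nu}+o(a^{-6})$, where ${\cal U}$ is the dark radiation density, $\sigma_{\mu\nu}$ the shear and $a$ the mean scale factor. This fixes the exact rate of isotropization on both sides of $\gamma=4/3$: either $a^3\sigma_{\mu\nu}$ has a nonzero limit, which happens on an open set of data, or the shear decays faster than any power of $a$.
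\end{abstract}

\section{Introduction}

In the Randall--Sundrum model \cite{RS} the free gravitational field of the bulk acts on a homogeneous brane through a nonlocal energy density ${\cal U}$ and a nonlocal anisotropic stress ${\cal P}_{\mu\nu}$ \cite{SMS,Maartens}. The brane equations do not determine ${\cal P}_{\mu\nu}$. Early studies of Bianchi I branes therefore dropped the nonlocal terms \cite{MSS}, and Barrow and Maartens \cite{BM} proposed to take ${\cal P}_{\mu\nu}$ equal to ${\cal U}$ times a constant tensor.

Savchenko, Savchenko and Toporensky \cite{SST} analysed this ansatz for ${\cal U}>0$. They proved isotropization for $\gamma\le4/3$ and found stable anisotropic states for $\gamma>4/3$. Other prescriptions give other answers \cite{ACL}, so the stress has to be computed from the bulk. Exact anisotropic bulks are known, but they need anisotropic matter or a specially chosen source on the brane \cite{CMMS,FLSZ,NPK}. Absorption of brane gravitons by a bulk black hole has been studied in linear theory for a static brane \cite{SCM}.

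Holography suggests what to expect. Dark radiation can be viewed as a conformal plasma \cite{Gubser}. The viscosity of this plasma is known from linear response \cite{PSS} and from a formal derivative expansion on a prescribed boundary metric \cite{BHMR}. Relaxation from states far from equilibrium has been followed numerically, for a prescribed anisotropic boundary \cite{CY} and for a dynamical isotropic one \cite{Ecker}. These works do not prove that a self-gravitating anisotropic brane reaches the viscous regime, or bound the error.

Here we prove that it does. For $\gamma>2/3$ and diagonal data of any size with a trapped surface in the bulk,
\begin{equation}
{\cal P}_{\mu\nu}=-2\left({\cal U}/3\right)^{3/4}\sigma_{\mu\nu}+o(a^{-6}). \tag{1}
\end{equation}
The coefficient is the one predicted in \cite{PSS,BHMR}. The new result is that (1) holds for every such solution of the nonlinear problem, together with the sharp decay law for the shear that follows from it. Neither an ansatz nor the initial sign of ${\cal U}$ is assumed.

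We use the characteristic method of Christodoulou \cite{Chr}, the red-shift effect as in \cite{DR}, a multiplier of Morawetz type \cite{Mor}, and the radial flux of the membrane paradigm \cite{IL}. Sec.~2 contains the equations and the precise statement. Sec.~3 prepares the ground by showing that the bulk settles down to a black brane. In Sec.~4 we isolate the one mode that decays slowly, and in Sec.~5 we derive (1). Sec.~6 compares the outcome with the ansatz.

\section{Bulk variables and equations of motion}

We set the anti-de Sitter radius to one, so that $R_{AB}=-4g_{AB}$. The brane is $Z_2$-symmetric and has no cosmological constant. Its tension $\lambda$ and gravitational constant $\kappa^2$ then satisfy $\kappa^2\lambda=6$. Let $\sigma=(\sigma_i)$ and ${\cal P}=({\cal P}_i)$ be the diagonal frame components of the shear and the stress. With the normalization of \cite{Maartens,SST},
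\begin{equation}
\dot\sigma+3H\sigma={\cal P},\qquad
H^2=k^2-1+\tfrac16|\sigma|^2+\tfrac13{\cal U},\qquad k=1+\rho/\lambda . \tag{2}
\end{equation}
A dot is a derivative in proper time $t$, $H=\dot a/a$, and $\rho\propto a^{-3\gamma}$ is nonnegative.

We write the bulk metric as
\begin{equation}
ds^2=z^{-2}\Big[-NA\,dv^2-2N\,dv\,dz+\sum_{i=1}^3e^{2\beta_i}(dx^i)^2\Big],
\qquad \sum_i\beta_i=0, \tag{3}
\end{equation}
with all functions depending on $(v,z)$. The brane is at $z=\epsilon(v)=1/a$ and the bulk is $z\ge\epsilon$. A subscript $b$ marks values on the brane, and we normalize $v$ by $N_b=1$. Define the mass function $m$ by $A=N(1-mz^4)$ (compare \cite{FLSZ}), and put
\[
M=Nm,\quad \phi=\beta/\sqrt3,\quad X=\phi_z,\quad
\psi=\phi_v-\tfrac12AX,\quad J=z^{-3}(\phi_v-AX).
\]

In terms of $r=1/z$ and the metric of the $(v,z)$ plane, the Einstein equations are $\nabla^c(r^3\nabla_c\phi)=0$, $\nabla^c(r^2\nabla_cr)=4r^3$, and $e^ce^d\nabla_c\nabla_dr=-r|e^c\nabla_c\phi|^2$ for null $e^c$. The remaining equation follows from the Bianchi identity. In our variables they read
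\begin{gather}
N_z=-z|X|^2N,\qquad M_z=-z^{-3}|X|^2N,\qquad A=N-z^4M, \tag{4}\\
z^{-3}X_v+J_z=0, \tag{5}\\
m_v=2\phi_v\cdot J/N. \tag{6}
\end{gather}
Eq.~(4) implies
\begin{equation}
A_z=-4z^3M,\qquad (z^{-4}A)_z=-4z^{-5}N,\qquad m_z=-z^{-3}|X|^2A/N. \tag{7}
\end{equation}
By a \emph{ray} we mean an outgoing null curve, $dz/dv=-A/2$. With $d/dv$ the derivative along rays, (5) and (6) become
\begin{equation}
\begin{gathered}
(z^{-3/2}\psi)_z=-\tfrac34z^{-5/2}AX,\qquad
\frac{dX}{dv}=-\frac{N}{4z}(3+5mz^4)X+\frac{3}{2z}\psi,\\
\frac{dm}{dv}=\frac{2|\psi|^2}{z^3N}.
\end{gathered}\tag{8}
\end{equation}

Let $n^c$ be the outward unit normal of the brane. The junction conditions are $n^c\nabla_cr=kr$, $n^c\nabla_c\phi=0$ and the conservation law for $\rho$. We use a prime for derivatives of functions of $v$ alone, and set $w=k-H$ and $h=-\epsilon'/\epsilon$. The first condition gives
\begin{equation}
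H^2=k^2-1+m_b\epsilon^4,\qquad A_b=k^2-H^2,\qquad dt=aw\,dv,\qquad h=aHw. \tag{9}
\end{equation}
The second gives $\epsilon^2J_b=-hX_b$. Together with (6) and (7), this yields
\begin{equation}
\psi_b=\tfrac12w^2X_b,\quad (\phi_v)_b=kwX_b,\quad \phi_b'=w^2X_b,\quad
m_b'=-hw^2\epsilon^{-2}|X_b|^2. \tag{10}
\end{equation}
Comparison with (2) shows that
\begin{equation}
\sigma/\sqrt3=\epsilon wX_b=\epsilon(\phi_v)_b/k,\qquad
{\cal U}=3m_b\epsilon^4-\tfrac12|\sigma|^2. \tag{11}
\end{equation}

The initial data are $\epsilon_0=\epsilon(0)$, $\rho(0)$, $m_b(0)$ and a smooth profile $\beta(0,z)$ on an interval $[\epsilon_0,z_0]$. We take the expanding branch $H>0$ and require only that
\begin{equation}
A(0,\epsilon_0)>0>A(0,z_0). \tag{12}
\end{equation}
Thus the brane starts in the untrapped region, and the surface $z=z_0$ is trapped. Since $X_b$ is unrestricted, ${\cal U}(0)$ can have either sign.

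\medskip\noindent{\bf Theorem.} {\it Let $2/3<\gamma\le2$ and $\nu=\min\{\frac12,\frac32\gamma-1\}$. For any data satisfying (12) the brane exists for all $t\ge0$ and $a\to\infty$. There are a constant $\mu>0$ and a constant vector $S$ with the following properties as $t\to\infty$.
\begin{enumerate}
\item The nonlocal terms satisfy
\begin{equation}
{\cal U}=3\mu a^{-4}+O(a^{-6}),\qquad
{\cal P}=-2({\cal U}/3)^{3/4}\sigma+O(a^{-6-\nu}). \tag{13}
\end{equation}
\item The shear satisfies
\begin{equation}
a^3\sigma=S+\big(2\mu^{3/4}S+O(a^{-\nu})\big)\int_t^\infty a^{-3}dt,
\qquad \int_t^\infty a^{-3}dt=O(a^{-1}). \tag{14}
\end{equation}
\item If $S=0$, then $\sigma=O(\exp(-\delta a^\nu))$ for some $\delta>0$. For each $\gamma$ there is a nonempty open set of data with $S\ne0$.
\end{enumerate}}

Below $\theta=\epsilon^\nu$. Constants may depend on the solution and on the number of derivatives taken, unless we say otherwise.

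\section{Future evolution of the bulk}

Given $X$, $\epsilon$ and $m_b$, we obtain $N$, $M$ and $\psi$ by integrating in $z$ from the brane. What remains is the transport equation for $X$ in (8), coupled to ordinary differential equations for $\epsilon$ and $m_b$. Eq.~(6) then holds automatically: the difference ${\cal C}$ of its two sides obeys ${\cal C}_z=z|X|^2{\cal C}$ and vanishes on the brane by (10).

Rays leave the interval $[\epsilon,z_0]$ at both ends, because $A(v,z_0)<0$ and $-A_b/2-\epsilon'=-w^2/2<0$. No further boundary or corner condition is needed. In the variable $(z-\epsilon)/(z_0-\epsilon)$ the usual iteration along characteristics is bounded in $C^1$ and contracts in $C^0$, so there is a unique local solution. The differentiated equations are linear in the highest derivative. Hence the solution is smooth, and it continues while $X$ is bounded and $\epsilon$, $H$, $w$, $-A(v,z_0)$ stay away from zero.

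By (7), $A$ has exactly one zero on each slice, and $m$ takes its minimum there. So $m\ge z_0^{-4}$. As $m_b$ does not increase, (4) gives
\[
0<N\le1,\qquad 0<M\le m_b(0).
\]
Thus $A$ and $A_z$ are uniformly bounded, and $A_z<0$. Also $A_b$ increases, so $w=A_b/(k+H)$ lies between positive constants. From (9),
\begin{equation}
C^{-1}\epsilon\le h\le C\theta. \tag{15}
\end{equation}

On a bounded interval of $v$, $\epsilon$ therefore stays positive. The equations for $\psi$ and $X$ in (8) are then linear with bounded coefficients, and Gronwall's inequality bounds $X$. This bounds $N$ from below. At $z=z_0$, Eq.~(6) gives $f_v\le\frac12zN|X|^2f^2$ for $f=A/N$, so $f$ stays negative. The solution exists for all $v$, and (15) gives $\epsilon\to0$ and $t\to\infty$.

Next we locate the event horizon. Once $A<0$ on a ray, both $z$ and $m$ increase along it, so $A$ stays negative and the ray never reaches the brane. The rays that do reach the brane start from a half-open interval $[\epsilon_0,z_h(0))$. The limiting ray $z_h(v)$ never reaches the brane, has $A\ge0$, and does not increase.

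In the exterior region $z\le z_h$ we have $A\ge0$, and hence $m\le m_b(0)$. From (8),
\[
\frac{d|X|^2}{dv}\le-\frac{3N}{2z}|X|^2+\frac3z|X||\psi|
\le\frac{3|\psi|^2}{2zN}=\frac34z^2\frac{dm}{dv}.
\]
So $X$ is uniformly bounded in the exterior, and $N\ge N_0>0$ there. Denote horizon values by a subscript $h$. The mass $m_h$ increases to a limit $\mu>0$, and $\int_0^\infty|\psi_h|^2dv<\infty$. Since $z_h'=-\frac12N_h(1-m_hz_h^4)$ is integrable, $z_h\to\mu^{-1/4}$. A common rescaling of $v$, $z$ and $x^i$ lets us set $\mu=1$.

On any region where $z$ is bounded away from zero, (8) gives
\begin{equation}
|\psi|\le C|\psi_h|+C\Big|\int_{z_h}^z|X|\,dz\Big|. \tag{16}
\end{equation}
Because $A_z<0$, the distance of a ray from the horizon decreases towards the past. Consider a strip $0\le z-z_h\le d$ with $d<z_0-z_h(0)$. As long as $|X|\le L$ there and $dL^2$ is small, we have $N\ge N_0/2$, so the damping rate of $X$ in (8) has a positive lower bound. Then (16) gives $|X|\le C_1(1+dL)$, with $C_1$ independent of $d$ and $L$. Taking $L=3C_1$ and $d$ small, we conclude by continuity that $X$ is bounded in the strip for all $v$.

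For $0\le s<1$ let $\ell(s)$ be the upper limit, as $v\to\infty$, of the maximum of $|X|$ over $-s\le z-z_h\le\min\{s,d\}$. Integrate (8) along rays and use (16). The contributions of the initial value and of $\psi_h\in L^2$ tend to zero. Fatou's lemma leaves $\ell(s)\le C_s\int_0^s\ell$, with $C_s$ locally bounded. Hence $\ell\equiv0$.

So on $z\le1+d$ the field $X$ is bounded and tends to zero uniformly away from $z=0$. By (4), $(N-1)/z\to0$ uniformly, and $M$ is bounded and tends to $1$ uniformly away from $z=0$. With $\bar A=1-z^4$ we obtain, for every $z_*\in(1,1+d]$,
\begin{equation}
\Delta(v):=\epsilon+h+\max_{\epsilon\le z\le z_*}
\big(z^{-1}|A-\bar A|+|A_z-\bar A_z|\big)\longrightarrow0. \tag{17}
\end{equation}

\section{The slow mode}

From now on $\epsilon\le z\le z_*$, and a subscript $*$ marks values at $z_*$. Integrals without limits are over this interval, and $\|Y\|^2=\int z^{-3}|Y|^2dz$. Time derivatives of $\phi$ satisfy (5) with a source, so we consider
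\begin{equation}
z^{-3}Y_v+I_z=z^{-3}F,\qquad Y=u_z,\qquad I=z^{-3}(u_v-AY). \tag{18}
\end{equation}
In terms of $\Psi=u_v-\frac12AY$ this is
\begin{equation}
\Psi_z=\frac3{2z}\big(\Psi-\tfrac12AY\big)+\tfrac12F,\qquad
Y_v=\tfrac12(AY)_z+\Psi_z. \tag{19}
\end{equation}
We also set $Q=\int z^{-3}Y\,dz$ and $g=\epsilon^2I_b$. The first estimate assumes no boundary condition.

\medskip\noindent{\bf Lemma 1.} {\it For each $z_*>1$ close enough to $1$ there are positive constants $\eta,\delta,C$, depending only on $z_*$, and a functional $E$ with $C^{-1}\|Y\|^2\le E\le C\|Y\|^2$, such that whenever $\Delta\le\eta$,}
\begin{equation}
E'+\delta\big(E+\epsilon^{-2}|Y_b|^2+|\Psi_*|^2\big)
\le C\big(\epsilon^2|Q|^2+\epsilon^{-2}|g|^2+\|F\|^2\big). \tag{20}
\end{equation}

\noindent{\it Proof.} Take $K\ge20$ and $K|\bar A_*|\le1$, and put
\[
\omega=K-2z,\qquad \alpha=\tfrac12K\bar A+z+z^5\ge1,\qquad
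\Omega=\int_z^{z_*}s^{-3}Y\,ds,
\]
\[
E=\int\big(\alpha z^{-3}|Y|^2-3\,\Omega\cdot Y\big)dz .
\]
For $s\le1$ we have $\alpha\ge1+(\frac K2-1)(1-s)$. Hence $z^2\int_z^{z_*}s^{-3}\alpha^{-1}ds\to0$ uniformly as $K\to\infty$. Also $\int z^{-1}|Y|dz\le\|Y\|$. By the Cauchy--Schwarz inequality, the second term of $E$ is at most half of the first when $K$ is large. We fix such a $K$, and then $z_*$.

Eq.~(19) gives the identity
\begin{multline}
\partial_v\frac{\alpha|Y|^2}{z^3}
+\partial_z\frac{\omega|\Psi|^2-\frac12\alpha A|Y|^2}{z^3}
=\frac1{z^3}\Big[-\tfrac12(\alpha_zA-\alpha A_z)|Y|^2+\omega_z|\Psi|^2\\
+\frac3z\big(\alpha-\tfrac12\omega A\big)Y\cdot\Psi+(\alpha Y+\omega\Psi)\cdot F\Big]. \tag{21}
\end{multline}
Up to an error $C\eta(|Y|^2+|\Psi|^2)$, the first three terms in the bracket equal
\[
-\tfrac12(1+8z^4-z^8)|Y|^2-2|\Psi|^2+6\,Y\cdot\Psi .
\]
From (18), $\Omega_v=I-I_*+\int_z^{z_*}s^{-3}F\,ds$. Integrating $\partial_v(\Omega\cdot Y)-\partial_z(\Omega\cdot u_v)$ over $z$ gives
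\begin{multline}
\Big(\int\Omega\cdot Y\,dz\Big)'=2\int z^{-3}Y\cdot\Psi\,dz-I_*\cdot\int Y\,dz\\
-Q\cdot(u_v+\epsilon'Y)_b+O(\|Y\|\,\|F\|). \tag{22}
\end{multline}
The terms $Y\cdot\Psi$ thus cancel in $E'$, which leaves the negative bulk contribution $-\frac12\|Y\|^2-2\|\Psi\|^2$ or less.

For small $\eta$ we have $-2/K\le A_*<0$. The flux in (21) leaving through $z_*$ is then at least
\[
(K-3)z_*^{-3}\big(|\Psi|^2+\tfrac14A^2|Y|^2\big)_*\ge8|I_*|^2 .
\]
Since $3|I_*|\int|Y|dz\le\frac14\|Y\|^2+4|I_*|^2$, half of this flux and half of the bulk term in $Y$ absorb the $I_*$ term of (22). The other half of the flux controls $|\Psi_*|^2$.

The brane contributes to $E'$ the amount
\[
\epsilon^{-3}\big[\omega|\Psi|^2-\tfrac12\alpha(A+2\epsilon')|Y|^2\big]_b
+3Q\cdot(u_v+\epsilon'Y)_b .
\]
There $\Psi=\frac12AY+\epsilon g$ and $u_v=AY+\epsilon g$. Moreover
\[
\tfrac14\omega A^2-\tfrac12\alpha(A+2\epsilon')=-\epsilon+O(\eta\epsilon).
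\]
So this amount is at most $-\frac12\epsilon^{-2}|Y_b|^2+C\epsilon^{-2}|g|^2+C\epsilon^2|Q|^2$. The terms with $F$ and the $O(\eta)$ errors are absorbed by the remaining bulk terms. \hfill$\Box$

\medskip
Suppose that $\Lambda$ is a power of $\epsilon$ and that the right side of (20) is $O(\Lambda^2)$, apart from terms that can be absorbed on the left. Since $h\to0$, integration gives
\begin{equation}
\|Y\|^2+\int_{v-1}^v|\Psi_*|^2dv\le C\Lambda^2. \tag{23}
\end{equation}

We first apply Lemma 1 to $u=\phi$. Here $F=0$, and $g=-hX_b$ is absorbed after decreasing $\eta$. To control $Q$ we introduce
\[
Z=\int_\epsilon^{z_h}(z^{-3}+z_h^{-3})X\,dz .
\]
By (5) and (10), the integrals of $z^{-3}X$ and of $X$ over $[\epsilon,z_h]$ have derivatives $-z_h^{-3}\psi_h$ and $\psi_h-w^2X_b$. The horizon flux cancels:
\[
Z'=-z_h^{-3}w^2X_b+(z_h^{-3})'\int_\epsilon^{z_h}X\,dz .
\]
Assume that $\Delta\le\eta$ and $z_h\ge1/2$ on $[v_0,v]$. Then $z_h<z_*$ and $|Q-Z|\le C\|X\|$, so (20) becomes, with a smaller $\delta$,
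\begin{equation}
E'+\delta\big(E+\epsilon^{-2}|X_b|^2+|\psi_*|^2\big)\le C\epsilon^2|Z|^2. \tag{24}
\end{equation}

Write $e=\epsilon(v_0)$, $x=\|X(v_0)\|$ and $\bar Z=\max_{[v_0,v]}|Z|$. Since $m_b\ge z_*^{-4}$, Eq.~(9) gives $-\epsilon'\ge C^{-1}\epsilon^2$, and so $\int_{v_0}^v\epsilon^2dv\le Ce$. From (24),
\[
\|X\|\le C(x+e\bar Z),\qquad
\int_{v_0}^v\epsilon^{-2}|X_b|^2dv\le C(x^2+e\bar Z^2).
\]
The second bound and the Cauchy--Schwarz inequality give $\int_{v_0}^v|X_b|dv\le C(x+e\bar Z)$. The function $z_h^{-3}$ is monotone and bounded, so $|Z(v)-Z(v_0)|\le C(x+e\bar Z)$. For small $\eta$ we can absorb $\bar Z$ and obtain
\begin{equation}
|Z(v)-Z(v_0)|+\|X(v)\|\le C\big(\|X(v_0)\|+\epsilon(v_0)|Z(v_0)|\big). \tag{25}
\end{equation}
The constant depends only on $z_*$.

By (17) this applies for all large $v_0$. Hence $Z$ is bounded, and (24) gives (23) with $\Lambda=\epsilon$. Then (25) shows that $Z$ has a limit $Z_\infty$. By (7), $0\le m_b-m_h\le\|X\|^2$. As $m_b$ decreases and $m_h$ increases to $1$, we get $m_b=1+O(\epsilon^2)$. With (4) it follows that
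\begin{equation}
\|X\|=O(\epsilon),\qquad m_b=1+O(\epsilon^2),\qquad A=1-z^4+O(z^4\epsilon^2). \tag{26}
\end{equation}

The second estimate turns (23) into pointwise bounds. Let $D=z\partial_z$.

\medskip\noindent{\bf Lemma 2.} {\it Suppose that at late times (23) holds with $|\Lambda'/\Lambda|\le1/40$, and that $D^lA=O(1)$ and $D^lF=O(\Lambda)$ for all $l$. Then $D^lY=O(z\Lambda)$ for all $l$. The bound of order $l$ uses only $l+1$ derivatives of $A$.}

\medskip\noindent{\it Proof.} Integrate the first equation of (19) from $z_*$ and use $\int_z^{z_*}s^{-5/2}|Y|ds\le z^{-1/2}\|Y\|$. This gives $|\Psi|\le C(z^{3/2}|\Psi_*|+z\Lambda)$.

Assume the claim for orders below $l$ and put $V=z^{l-1}\partial_z^lY$. Differentiate the second equation of (19) $l$ times, eliminating derivatives of $\Psi$ by the first. Along rays,
\[
\frac{dV}{dv}=-\frac N{4z}\big[2l+1+(6l+7)mz^4\big]V
+O\big(z^{-1/2}|\Psi_*|+z^{-1}\Lambda\big).
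\]
At late times the damping rate is at least $1/(8z)$. Therefore $W=|V|^2/\Lambda^2$ obeys
\[
\frac{dW}{dv}\le-\frac{W-C}{16z}+C\,\frac{|\Psi_*|^2}{\Lambda^2}.
\]
The last term has bounded integrals over unit intervals. Since $A_*<0$, every ray can be followed back to a fixed slice within $z\le z_*$. Hence $W$ is bounded. \hfill$\Box$

\section{The viscous regime}

In this section a subscript $j$ or $n$ on a bulk field denotes that number of $v$-derivatives at fixed $z$, and $g_n=\epsilon^2(J_n)_b$. We first show that each such derivative gains a factor $\theta$:
\begin{equation}
D^lX_n=O(z\epsilon\theta^n)\quad\hbox{for all }l,\qquad g_n=O(\epsilon^2\theta^{n+1}). \tag{27}
\end{equation}
Note that $\epsilon^{1/2}\le\theta$ at late times, because $\nu\le1/2$.

For $n=0$ we use Lemma 2 with $\Lambda=\epsilon$. By (4) and (7), the bounds on $X$ of order below $l$ control $l+1$ derivatives of $A$, so the induction on $l$ closes. The bound on $g_0=-hX_b$ follows from (15). Now assume (27) up to order $n$. We pass to order $n+1$ in four steps.

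\begin{enumerate}
\item {\it The motion of the brane.} The operator $T=\partial_v-hD$ is tangent to the brane. By (9), $H^2$ is a sum of nonnegative monomials in $\epsilon$ and $m_b$. So all partial derivatives of $h$ with respect to $\ln\epsilon$ and $\ln m_b$ are $O(\theta)$. Differentiating $(\ln\epsilon)'=-h$ and the last equation of (10) successively, we find
\[
h^{(j)}=O(\theta^{j+1}),\qquad m_b^{(j)}=O(\epsilon^2\theta^j),\qquad 1\le j\le n+1 .
\]
Only derivatives of $X_b$ up to order $n$ enter here.

\item {\it The bulk coefficients.} By (4), $\ln N=-\int_\epsilon^zs|X|^2ds$ and $M=m_b-\int_\epsilon^zs^{-3}N|X|^2ds$. We differentiate using
\[
\partial_v^j\int_\epsilon^zG\,ds=\int_\epsilon^zG_j\,ds
+\sum_{i<j}\big(h\epsilon\,(G_i)_b\big)^{(j-1-i)}.
\]
For $j\le n+1$ the boundary terms are $O(\epsilon^6\theta^j)$ for $\ln N$ and $O(\epsilon^2\theta^j)$ for $M$. For $1\le j\le n$ this gives $N_j=O(z^4\epsilon^2\theta^j)$ and $M_j=O(\epsilon^2\theta^j|\ln\epsilon|)$. Their $D$-derivatives obey the same bounds by (4), so
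\begin{equation}
D^lA_j=O\big(z^4\epsilon^2\theta^j|\ln\epsilon|\big),\qquad 1\le j\le n. \tag{28}
\end{equation}

For $j=n+1$ a rough bound suffices. On the brane $\psi_n=\epsilon g_n+\frac12(AX)_n=O(\epsilon^2\theta^n)$. Differentiate the equations for $\psi$ and $X$ in (8) $n$ times and integrate the first from the brane. The result is
\begin{equation}
D^l\psi_n=O(z^{3/2}\epsilon^{1/2}\theta^n),\qquad
D^lX_{n+1}=O(z^{1/2}\epsilon^{1/2}\theta^n). \tag{29}
\end{equation}
The same integrals now give $N_{n+1}=O(z^4\epsilon\theta^n)$ and $M_{n+1}=O(\epsilon\theta^n)$, and likewise $D^lA_{n+1}=O(z^4\epsilon\theta^n)$.

The function $u=\partial_v^{n+1}\phi$ solves (18) with
\[
F=z^3(z^{-3}R)_z,\qquad R=(AX)_{n+1}-AX_{n+1}.
\]
We have shown that $D^lR=O(z^5\epsilon^2\theta^n)$. Hence $D^lF=O(z^4\epsilon\theta^{n+1})$.

\item {\it The boundary condition.} On the brane $T^{n+1}(z^2J+hX)=0$. By step 1, $T^{n+1}-\partial_v^{n+1}$ is a sum of terms $O(\theta^{n+1-j})\,\partial_v^jD^l$ with $l\ge1$ and $j+l\le n+1$. By (5), $D(z^2J)=2z^2J-X_v$. So $X_{n+1}$ occurs only with a coefficient $O(\theta)$, and all terms of lower order are covered by (27). This gives
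\begin{equation}
|g_{n+1}|\le C\theta\,|(X_{n+1})_b|+C\epsilon^2\theta^{n+2}. \tag{30}
\end{equation}
The quantity $g$ of Lemma 1 is $g_{n+1}+\epsilon^{-1}R_b$, and obeys the same bound.

\item {\it The energy.} By (5), (27) and (29),
\[
Q=\int z^{-3}X_{n+1}dz=(J_n)_b-(J_n)_*=O(\theta^{n+1}).
\]
The first term on the right of (30) is absorbed in (20) at late times. The rest of the right side of (20) is $O(\epsilon^2\theta^{2n+2})$. Thus (23) holds with $\Lambda=\epsilon\theta^{n+1}$, and Lemma 2 and (30) give (27) at order $n+1$.
\end{enumerate}

So (27) and (28) hold at every order. In particular, the source for $u=\partial_v^n\phi$ is $F=O(\epsilon^3\theta^n|\ln\epsilon|)$.

We now sharpen (27) away from the brane. Fix $j$. We claim that $X_n=O(\epsilon^2\theta^j)$ for all $n\ge j$. For $n\ge j+1/\nu$ this is contained in (27). Suppose it holds for $n+1$, and let $u=\partial_v^n\phi$. On the brane $u_v=\epsilon g_n+(AX)_n=O(\epsilon^2\theta^n)$, and in the bulk $\partial_zu_v=X_{n+1}$. So $u_v=O(\epsilon^2\theta^j)$ everywhere. Along rays, (19) reads
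\[
\frac{dX_n}{dv}=-\frac N{2z}(3+mz^4)X_n+\frac3{2z}u_v+\tfrac12F ,
\]
which gives the claim for $n$. Taking $j=n$, and integrating (5) from $z=1$, we obtain
\begin{equation}
|X_n|+|\partial_v^{n+1}\phi|\le C\epsilon^2\theta^n,\qquad
|J_n|\le C\epsilon^2\theta^n\big(1+\theta z^{-2}\big). \tag{31}
\end{equation}

The stress can now be computed. Let $B=(A-1)X$, so that $\phi_v-X=z^3J+B$ and $B_n=O(z^4\epsilon^2\theta^n)$. Consider the corrected flux
\[
\Xi=J-\tfrac12z^{-2}\phi_{vv}.
\]
Using (5) and then (31), we find
\begin{equation}
\Xi_z-\Xi_v=\tfrac12zJ_{vv}+z^{-3}B_v+\tfrac12z^{-2}B_{vv}
=O\big(\epsilon^2\theta+\epsilon^2\theta^3/z\big). \tag{32}
\end{equation}
Integrate this along the line $v+z={\rm const}$ from a point of the brane to $z=1$. The segment lies in the bulk because $|\epsilon'|<1$, and $v$ changes by less than one along it. Since $\theta^2|\ln\epsilon|\to0$, the change of $\Xi$ is $O(\epsilon^2\theta)$. By (31), so is the change of $\phi_v$. At $z=1$ we have $A=O(\epsilon^2)$ by (26), and therefore $\Xi=\phi_v+O(\epsilon^2\theta)$. With $\Phi=(\phi_v)_b$ we conclude that
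\begin{equation}
\Xi_b=\Phi+O(\epsilon^2\theta). \tag{33}
\end{equation}

On the brane $\Phi'=\phi_{vv}+\epsilon'X_v$ and $X_v=\phi_{vv}-\epsilon g_1-B_v$. Hence
\[
\Phi'=(1+\epsilon')\phi_{vv}+O(\epsilon^4\theta^3).
\]
By (10), $h\Phi=-kw\,\epsilon^2J_b$, where $kw=A_b+\epsilon'=1+\epsilon'+O(\epsilon^4)$. Adding these and using (33),
\[
\Phi'+2h\Phi=-2\epsilon^2(1+\epsilon')\,\Xi_b+O(\epsilon^4\theta)
=-2\epsilon^2\Phi+O(\epsilon^4\theta).
\]
By (11), $a^3\sigma=\sqrt3\,\epsilon^{-2}\Phi/k$, and this is bounded. Moreover $k-1\le H^2/2=O(\epsilon^2\theta^2)$, so $k'=O(\epsilon^2\theta^3)$ and $w=1+O(\epsilon\theta)$. Passing to proper time we get
\begin{equation}
a^3{\cal P}=\frac{d}{dt}(a^3\sigma)=-2a^{-3}(a^3\sigma)+O(a^{-3-\nu}). \tag{34}
\end{equation}
Eqs.~(11) and (26) give ${\cal U}=3a^{-4}+O(a^{-6})$, which proves (13) for $\mu=1$. Since $H\ge a^{-2}$, we have $\int_t^\infty a^{-3}dt=O(a^{-1})$, and integration of (34) gives (14). Undoing the rescaling restores $\mu$.

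It remains to prove part 3. By (5) and (31), $(AX)_z=2X_v-3z^2J=O(\epsilon^2)$. So $X-X_b=O(z\epsilon^2)$, and for $u=\phi$ we have $Q=\frac12\epsilon^{-2}X_b+O(\epsilon)$. Hence
\begin{equation}
S=2\sqrt3\,Z_\infty . \tag{35}
\end{equation}
This relation is unchanged by the rescaling.

If $S=0$, letting $v\to\infty$ in (25) gives $|Z|\le C\|X\|$ at all late times. The right side of (24) can then be absorbed, and (23) holds with $\Lambda=e^{-\delta'v}$ for a small $\delta'>0$. By Lemma 2, $\sigma=O(e^{-\delta'v})$. Eq.~(15) gives $(a^\nu)'\le C$, and the stated decay follows.

Finally, fix $z_*$ as in Lemma 1 and take $z_0=z_*$. Consider data for which $\epsilon_0$, $aH$, $|m_b-1|$ and $\|X\|$ are small at $v=0$. The quantity $aH$ does not increase, and $z_h\ge m_b(0)^{-1/4}$. By (4), (7) and the monotonicity of $m_b$ and $m_h$,
\[
|N-1|\le z^4\|X\|^2,\qquad |M-m_b|\le\|X\|^2,\qquad
0\le m_b(0)-m_b\le\|X(0)\|^2 .
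\]
So $\Delta\le\eta$ as long as $\|X\|$ is small. As $\epsilon|Z|\le C\|X\|$, Eq.~(25) keeps $\|X\|$ small for all $v$ by continuity. It also gives $|Z_\infty-Z(0)|\le C_2\|X(0)\|$ with a fixed $C_2$. Thus $S\ne0$ under the open condition $|Z(0)|>C_2\|X(0)\|$.

This condition can be met. For $X(0,z)=\epsilon_0^2S_0$ with a constant traceless vector $S_0\neq0$, we have $\|X(0)\|=O(\epsilon_0)$ and $Z(0)=\frac12S_0+O(\epsilon_0^2)$. Taking $m_b(0)=1$ and $\epsilon_0$, $\rho(0)$ small completes the proof of the theorem.

\medskip
The coefficient in (13) has a simple meaning. The horizon temperature seen on the brane is $T_H=\mu^{1/4}/(\pi a)$. To leading order ${\cal U}=3(\pi T_H)^4$, and the corresponding entropy density is $4{\cal U}/(3T_H)$. Eq.~(13) assigns the viscosity $(\pi T_H)^3$ to the dark radiation, so the ratio of viscosity to entropy density is $1/(4\pi)$, as in \cite{PSS,BHMR}.

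\section{Conclusions}

We have obtained the late-time closure of the Bianchi I brane equations from the bulk dynamics. For $\gamma>2/3$ and any data satisfying (12), it differs from the ansatz studied in \cite{BM,SST} in three ways.

\begin{itemize}
\item The stress is viscous. When $S\ne0$ it is antiparallel to the shear to leading order, with relative error $O(a^{-\nu})$ in (13). In all cases ${\cal P}/{\cal U}=O(a^{-2})$, so this ratio cannot be a nonzero constant.

\item The value $\gamma=4/3$ changes only the rate of isotropization. For $S\ne0$ and $\rho>0$, the ratio $|\sigma|/H$ is asymptotic to a positive constant times $a^{3\gamma/2-3}$ if $\gamma\le4/3$, and times $a^{-1}$ if $\gamma\ge4/3$. The ratios of the three scale factors converge. The anisotropic attractors of the ansatz are not reached.

\item In the radiation era ${\cal U}/\rho$ tends to a positive constant and $|\sigma|/H=O(t^{-1/2})$. Under the ansatz both tend to zero only logarithmically \cite{BM}. For dust the shear is $O(t^{-2})$, compared with $t^{-5/3}$ under the ansatz.
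\end{itemize}

We have not treated nondiagonal metrics, fluids with $\gamma\le2/3$, or bulks without a trapped surface. We have also not shown that the data with $S\ne0$ are dense. These cases remain for future work.

\end{document}
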